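\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A stretched-exponential bound on the crossover length of the
high-dimensional Ising spin glass in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the six-dimensional Ising spin glass find a transition in a
magnetic field, but cannot exclude that it disappears beyond some crossover
length. We prove a lower bound on this length in high dimension $D$. We
consider the nearest-neighbor model with Gaussian couplings, a Gaussian random
field, and a fraction of vacant sites that may vanish as $D^{-1/5}$. For any
$\theta<1/3$, the overlaps of the whole periodic lattice converge to those of
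the Parisi solution as $D\to\infty$, uniformly in the size
$L\le\exp(D^\theta)$. Below the de Almeida--Thouless line, the replicon
susceptibility is proportional to the volume up to these sizes. The largest
scale reached before, for the lattice without vacancies, is quasi-polynomial in
$D$. The limit $L\to\infty$ at fixed $D$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

It is not known whether the nearest-neighbor Ising spin glass has a phase
transition in a magnetic field, on a de Almeida--Thouless (dAT)
line~\cite{dAT}, in any dimension $D\ge3$. Aguilar-Janita \emph{et
al.}~\cite{source} simulated the six-dimensional model on lattices of side
$L\le8$ and found the signatures of a second-order transition. They cautioned
that another regime might set in beyond a crossover length, for which they knew
of no estimate. The present situation is the following.

(i) The droplet theory predicts no transition in any dimension~\cite{FH}. A
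variant allows one only for $D>6$~\cite{MB}.

(ii) The one-loop renormalization group has no stable fixed point for
$D\le6$~\cite{BR}. Proposed resolutions include a nonperturbative fixed
point~\cite{CY}, a quasi-first-order transition~\cite{HR}, and an upper
critical dimension equal to eight~\cite{Angelini}.

(iii) Series expansions support a transition in high dimension~\cite{SY}. Some
simulations of long-range chains suggest that it disappears at
$D=6$~\cite{VMS}.

(iv) For Gaussian power-law chains, replica symmetry breaking in a Gaussian
field is now a theorem~\cite{Franz,FPR}. The proofs rely on the long bonds.

(v) For short-range models the rigorous results extend over a limited distance.
In the Kac limit they hold on the scale of the interaction range~\cite{FT}. For
the nearest-neighbor Gaussian model, Aronow, Lopatto, Marinari and
Parisi~\cite{ALMP} proved that the overlaps of windows of bounded diameter
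converge to the Parisi solution as $D\to\infty$. Their Remark~1.7, supported by
a Lean formalization, extends this to distances, and to periodic lattices of
side, up to $\exp[a(\log D)^{21/20}]$ for any $a>0$. To our knowledge this is
the best available bound on the crossover length.

Here we reach the scale $\exp(D^\theta)$, for any $\theta<1/3$, in the model of
Ref.~\cite{ALMP} with an arbitrarily small fraction of vacant sites. The new
idea is to place a chain of strongly pinned spins on a path of vacancies. The
local disorder along the chain then measures the correlation between its two
ends. This lets us compare the model, to stretched-exponential accuracy, with
an auxiliary system whose overlap is uniform in space.

The result has limits. It is asymptotic in $D$, so it makes no claim about
$D=6$. It needs Gaussian disorder, whereas Ref.~\cite{source} uses binary
couplings and a uniform field. It also needs some vacancies, so it does not
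contain the result of Ref.~\cite{ALMP}, whose local theorem we use as an input.

Section~\ref{sec:model} defines the model and recalls the mean-field results
that we need. In Sect.~\ref{sec:results} we state the theorem, describe the
method, and derive the long-wavelength fluctuations, the overlap distribution,
the replicon susceptibility and the parameter $\lambda_r$.
Section~\ref{sec:conclusions} contains our conclusions.

Four appendixes give the remaining proofs. Appendix~\ref{app:aux} constructs
the auxiliary system, and Appendix~\ref{app:sync} shows that its overlap is
uniform. Appendix~\ref{app:chain} analyzes the pinned chain, and
Appendix~\ref{app:transfer} compares the two systems.

\section{The Model}\label{sec:model}

The spins $s_x=\pm1$ live on the periodic lattice $(\mathbb Z/L\mathbb Z)^D$,
with $L\ge3$ and $V=L^D$. The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\langle x,y\rangle}n_xn_yJ_{xy}s_xs_y-\sum_x n_xh_xs_x .
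\end{equation}
All disorder variables are independent. A site is vacant ($n_x=0$) with
probability $\delta$, and occupied ($n_x=1$) otherwise. The $J_{xy}$ and $h_x$
are centered Gaussians with variances $1/[2D(1-\delta)]$ and $h^2$. We fix
$\beta=1/T>0$ and $h>0$, and allow any
\begin{equation}
D^{-1/5}\le\delta\le1/2 .
\end{equation}
The variances of $\beta J_{xy}$ and $\beta h_x$ are denoted by $v$ and
$\gamma$. We write $\langle\cdot\rangle$ for the thermal average and $\E$ for
the disorder average. All limits are $D\to\infty$, uniformly in $L$ and
$\delta$. Constants $C$ do not depend on $D$, $L$ or $\delta$.

For replicas $a\ne b$ let $q_x^{ab}=n_xs_x^as_x^b$. The neighborhood overlap
and the global overlap are
\begin{equation}
R_x^{ab}=\frac{\sum_{y\sim x}q_y^{ab}}{2D(1-\delta)},\qquad
q^{ab}=\frac1V\sum_xR^{ab}_x .
\end{equation}
Omitted indices mean $ab=12$. We use the propagators
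\begin{align}
G(x-y)&=\E\langle q_xq_y\rangle,\\
G_R(x-y)&=\E\, n_xn_y\big(\langle s_xs_y\rangle-\langle s_x\rangle\langle
s_y\rangle\big)^2\nonumber\\
&=\tfrac14\E\langle\psi_x\psi_y\rangle ,\label{eq:GR}
\end{align}
where $\psi_x=q_x^{13}-q_x^{14}-q_x^{23}+q_x^{24}$. The replicon
susceptibility is $\chi_R=\sum_xG_R(x)$.

\subsection{Mean-field framework}

Let $\mu$ be the Parisi measure of the Sherrington--Kirkpatrick model with the
same $\beta$ and the same random field, and let $\sigma^2$ be its variance.
Let $\mathrm{RPC}(\mu)$ be the law of the overlap array of the corresponding
Ruelle cascade~\cite{Panchenko}. We use two known results.

First~\cite{Chen}, $\sigma^2>0$ holds exactly below the dAT line, that is, when
\begin{equation}\label{eq:AT}
\beta^2\,\E\,\mathrm{sech}^4\big(Z\sqrt{\gamma+\beta^2\bar q}\big)>1 .
\end{equation}
Here $Z$ is a standard Gaussian and
$\bar q=\E\tanh^2(Z\sqrt{\gamma+\beta^2\bar q})$.

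The second is Theorem~3.1 of Ref.~\cite{ALMP}. Consider Gaussian couplings of
variances $\kappa_{xy}$ on a growing set of sites, with the same field. Suppose
that the row sums $r_x=\sum_y\kappa_{xy}$ are uniformly bounded, and that the
site averages of $(r_x-1)^2$ and $\sum_y\kappa_{xy}^2$ tend to zero. Then, at
all but a vanishing fraction of the sites, the array
$(\sum_y\kappa_{xy}s^a_ys^b_y)_{a\ne b}$ converges in law to
$\mathrm{RPC}(\mu)$.

On our occupied sites $r_x\le2$, and both averages have expectation $O(1/D)$.
Translation invariance therefore gives
\begin{equation}\label{eq:local}
(R_x^{ab})\Longrightarrow\mathrm{RPC}(\mu)\quad\text{conditionally on }n_x=1 .
\end{equation}

\subsection{Finite-size scaling}

The spatial fluctuations of the overlap are described by
\begin{equation}
\rho(k)=\frac1{V^2}\E\Big\langle\Big|\sum_xq_xe^{ik\cdot x}\Big|^2\Big\rangle .
\end{equation}
Thus $G(x)=\sum_k\rho(k)e^{ik\cdot x}$ and $\sum_k\rho(k)\le1$. We classify
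the modes by
\begin{equation}
a(k)=\frac1D\sum_{i=1}^D\cos k_i .
\end{equation}
By Hoeffding's inequality, the fraction of modes with $|a(k)|\ge\varepsilon$ is
at most $2e^{-\varepsilon^2D/2}$.

As in Ref.~\cite{source}, the second-moment correlation length is
\begin{equation}
\xi_2=\frac1{2\sin(\pi/L)}\bigg(\frac{\widehat G_R(0)}{\widehat
G_R(k_1)}-1\bigg)^{1/2},
\end{equation}
with $k_1=(2\pi/L,0,\dots,0)$.

\section{Results}\label{sec:results}

\begin{theorem}
Fix $T,h>0$ and $0<\theta<1/3$, and let $L_*=\lfloor\exp(D^\theta)\rfloor$. As
$D\to\infty$:

(a) For every $L$, $\E\langle(R_x-R_y)^2\rangle\to0$ uniformly over pairs at
graph distance at most $DL_*$.

(b) For $L\le L_*$, the global overlap array converges in law to
$\mathrm{RPC}(\mu)$, and
\begin{equation}
\frac{\chi_R}{(1-\delta)^2V}\to\frac{\sigma^2}3 .
\end{equation}
Below the dAT line, $\xi_2/L\to\infty$.

(c) For every $L$,
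\begin{equation}
\chi_R\ge(1-\delta)^2\Big(\frac{\sigma^2}3-o(1)\Big)\min(L,L_*)^D .
\end{equation}
\end{theorem}

In particular, below the dAT line the susceptibility of arbitrarily large
lattices exceeds $\exp(D^{1+\theta})$ for any $\theta<1/3$ and large $D$.

\subsection{Description of the method}

Fix $\varepsilon\in(0,1/2)$ and $\vartheta\in(\theta,1/3)$, and set
\begin{equation}
\ell=D^{\vartheta},\qquad p=1/\lceil e^{\varepsilon^2D/20}\rceil .
\end{equation}
The auxiliary system of Appendix~\ref{app:aux} has an extra random field, of
variance $p$ per site, organized on a Ruelle cascade. We write $G_*$ and
$\rho_*$ for its propagator and spectrum. Two estimates hold for large $D$.

\begin{lemma}\label{lem:sync}
The sum of $\rho_*(k)$ over the modes $k\ne0$ with $|a(k)|\ge\varepsilon$ is
at most $Cp$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
If at most $20\ell$ coordinates of $x$ equal $\pm1$ and the others vanish,
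then $|G(x)-G_*(x)|\le e^{-10\ell}$.
\end{lemma}

The first lemma says that the extra field removes the long-wavelength
fluctuations. The second says that it hardly changes $G$ over $20\ell$ steps.
Together they show that the physical system had almost no such fluctuations to
begin with.

\subsection{Long-wavelength fluctuations}

\begin{proposition}
For large $D$ and every $L\ge3$,
\begin{equation}\label{eq:spectral}
\sum_{k:\,|a(k)|\ge2\varepsilon}[1-a(k)]\,\rho(k)\le12\,e^{-\varepsilon\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u=\ell/D$ and define
\begin{equation}
f_u^\pm=\prod_{i=1}^D(1-u\pm u\cos k_i),\qquad F=f_u^+-f_{2u}^++f_u^- .
\end{equation}
Then $0\le F\le2$. The sum $\sum_kf_u^\pm\rho$ is the average of
$(\pm1)^rG(x)$ over a random displacement $x$. Each coordinate of $x$ is
independently nonzero with probability $u$, with a uniform sign, and $r$ counts
the nonzero coordinates. For both $u$ and $2u$, the Chernoff bound gives
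$\Pr(r>20\ell)\le e^{-10\ell}$. By Lemma~\ref{lem:transfer},
\begin{equation}
\Big|\sum_kF(\rho-\rho_*)\Big|\le6e^{-10\ell}.
\end{equation}

We have $f_u^\pm\le e^{-\ell(1\mp a)}$. Hence $F(0)\le e^{-2\ell}$, and
$F\le2e^{-(1-\varepsilon)\ell}$ when $|a|<\varepsilon$.
Lemma~\ref{lem:sync} covers the other modes. For large $D$ we obtain
\begin{equation}\label{eq:upper}
\sum_kF\rho\le3e^{-(1-\varepsilon)\ell}.
\end{equation}

Since $u^2D\to0$, we also have $f_u^\pm\ge\frac12e^{-\ell(1\mp a)}$. The
inequality $1-2t\le(1-t)^2$ gives $f_{2u}^+\le e^{-\ell(1-a)}f_u^+$. Using
$f_u^+-f_{2u}^+$ for $a\ge2\varepsilon$ and $f_u^-$ for $a\le-2\varepsilon$,
we find
\begin{equation}
F\ge\tfrac14(1-a)\,e^{-(1-2\varepsilon)\ell}\quad\text{if }|a|\ge2\varepsilon .
\end{equation}
Comparison with Eq.~\eqref{eq:upper} finishes the proof.
\end{proof}

\subsection{Distribution of the overlap and replicon susceptibility}

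We now prove the theorem. If $x$ and $y$ are at graph distance $r$, then
$|e^{ik\cdot(x-y)}-1|^2\le2Dr^2[1-a(k)]$. By Eq.~\eqref{eq:spectral},
\begin{align}
\E\langle(R_x-R_y)^2\rangle
&=\sum_k\frac{a(k)^2\,|e^{ik\cdot(x-y)}-1|^2}{(1-\delta)^2}\rho(k)\nonumber\\
&\le64\varepsilon^2+96Dr^2e^{-\varepsilon\ell}.
\end{align}
The last term vanishes for $r\le DL_*$ because $\vartheta>\theta$. Since
$\varepsilon$ is arbitrary, this proves (a).

Let $Q$ be a cube of side $\min(L,L_*)$, and let $R_Q$ be the average of $R_x$
over $Q$. By (a), $R_x-R_Q\to0$ in mean square, uniformly in $x\in Q$. Let $f$
be a bounded Lipschitz function of finitely many overlaps.
Equation~\eqref{eq:local} shows that $\E[n_x\langle f(R_Q)\rangle]/(1-\delta)$
tends to the mean of $f$ under $\mathrm{RPC}(\mu)$. Average this over $x\in Q$.
The density of occupied sites in $Q$ concentrates at $1-\delta$, so
\begin{equation}\label{eq:cube}
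(R_Q^{ab})\Longrightarrow\mathrm{RPC}(\mu).
\end{equation}
For $L\le L_*$ we have $R_Q=q$, which is the first claim of (b).

Write $R_Q=\sum_yc_yq_y$, where $0\le c_y\le1/[(1-\delta)|Q|]$ and
$\sum_yc_y=1/(1-\delta)$. Under $\mathrm{RPC}(\mu)$, the covariances of
$q^{12}$ with $q^{12}$, $q^{13}$ and $q^{34}$ are $\sigma^2$, $\sigma^2/2$ and
$\sigma^2/3$. Equations~\eqref{eq:GR} and~\eqref{eq:cube} then give
\begin{equation}
\sum_{y,y'}c_yc_{y'}G_R(y-y')\to\sigma^2/3 .
\end{equation}
Since $G_R\ge0$, the left side is at most $\chi_R/[(1-\delta)^2|Q|]$, with
equality when $Q$ is the whole lattice. This proves (c) and the limit of
$\chi_R$ in (b).

Finally, $\widehat G_R(k_1)\le4V\rho(k_1)$ by Eq.~\eqref{eq:GR}, and
$1-a(k_1)\ge8/(DL^2)$. Equation~\eqref{eq:spectral} shows that
$\widehat G_R(k_1)/V\to0$ for $L\le L_*$. When $\sigma^2>0$, it follows that
$\xi_2/L\to\infty$. \qed

\subsection{The parameter $\lambda_r$}

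Reference~\cite{source} estimates $\lambda_r=\omega_2/\omega_1$ from the eight
cubic overlap cumulants $\mathcal W_i$, using three, four or six
replicas~\cite{PR}. For $L\le L_*$, part (b) shows that $\mathcal W_i/V^2$
converges to its value $w_i$ in the cascade. Writing $\delta q$ for the
centered overlap, $w_1$ is the mean of $\delta q^{12}\delta q^{23}\delta
q^{31}$, and $w_2$ is the mean of $(\delta q^{12})^3$. The Ghirlanda--Guerra
identities of the cascade~\cite{Panchenko} give
\begin{gather}
w_3=\tfrac12w_2,\quad w_4=w_6=\tfrac13w_2,\quad
w_5=\tfrac16(2w_1+w_2),\nonumber\\
w_7=\tfrac16(w_1+w_2),\quad w_8=\tfrac2{15}(w_1+w_2).
\end{gather}
Substituting these in the three estimators, we find that below the dAT line
they have the common limit
\begin{equation}
\lambda_r\to\frac{8w_1-2w_2}{11w_1-4w_2}.
\end{equation}
The denominator is positive because $\omega_1\ge\chi_R^2$, by the
Cauchy--Schwarz inequality for the spin covariance matrix. The three-replica
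estimator must be read as
$\omega_1^{(3)}=\frac{11}{30}\mathcal W_1-\frac2{15}\mathcal W_2$. The second
sign is misprinted in Ref.~\cite{source}.

\section{Conclusions}\label{sec:conclusions}

We have proved that weakly diluted nearest-neighbor lattices of side up to
$\exp(D^\theta)$ display the mean-field transition in a field as $D\to\infty$.
It occurs exactly on the line defined by Eq.~\eqref{eq:AT}, and the global
overlaps follow the Parisi solution on both sides. If the droplet theory holds
for this model, its crossover length must grow faster than $\exp(D^\theta)$ for
every $\theta<1/3$.

The exponent $1/3$ comes from the cost of pinning a chain of length $\ell$,
which is roughly $\exp(\ell^3)$. We do not expect it to be optimal. The
vacancies are needed so that every chain is attached to the same reference
system, which is what makes the positivity of $\rho(k)$ usable. We have not
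been able to remove them.

The existence of a transition at fixed $D$, and in particular at $D=6$, is not
settled by this work.

\appendix

\section{The auxiliary system}\label{app:aux}

Fix the set $\cG$ of occupied sites. Let $g$ be the standardized couplings and
fields. Let $N=1/p-1$, and let $\eta_0,\dots,\eta_N$ be independent standard
Gaussian vectors in $\mathbb R^V$. The exponent of the auxiliary system is
\begin{equation}
U(s)=-\beta\mathcal H(s)+p\sum_xn_xs_x\sum_{j=0}^N\eta_{j,x}.
\end{equation}
More generally, write $\omega=(g,\eta)$. We call a \emph{system} any exponent
$U=\sum_i\alpha_i\omega_is_{(i)}$, where $s_{(i)}$ is the spin, or the product
of two spins, associated with $\omega_i$. Spins on vacant sites are free.

Put $\zeta_j=jp$ and define
\begin{equation}
X_N=\log\sum_se^{U(s)},\qquad
X_{j-1}=\frac1{\zeta_j}\log\E_{\eta_j}e^{\zeta_jX_j}.
\end{equation}
First draw $g$ and $\eta_0$ with their Gaussian law. Then draw each $\eta_j$
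with the tilt $e^{\zeta_j(X_j-X_{j-1})}$, and finally draw $s$ with the Gibbs
weight. Relative to the Gaussian measure, the law of $(\omega,s)$ has density
\begin{equation}\label{eq:density}
\exp\Big(U(s)-p\sum_{j=0}^NX_j\Big).
\end{equation}
In the appendixes $\E$ refers to this law. Let $\cF_j$ be generated by
$g,\eta_0,\dots,\eta_j$. To draw two replicas, choose $j$ uniformly in
$\{0,\dots,N\}$ and make them independent given $\cF_j$. This defines $G_*$ and
$\rho_*$, after averaging over $\cG$. Without the extra field we recover the
physical model.

There is a standard equivalent description~\cite{Panchenko,PT}. The same laws
of one and two replicas, jointly with $g$, arise from an ordinary Gibbs measure
on pairs formed by $s$ and a leaf of a Ruelle cascade with parameters
$\zeta_1,\dots,\zeta_N$. Each vertex of depth $j$ carries its own copy of
$\eta_j$.

Let $\nu$ be the law of the gauged variables $\omega_is_{(i)}$. By gauge
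invariance, $\nu$ is also the law of $\omega$ given $s\equiv+1$. Each $X_j$ is
convex in $\omega$, by H\"older's inequality. Equation~\eqref{eq:density}
therefore shows that $\nu$ is more log-concave than the standard Gaussian. This
observation is taken from Refs.~\cite{ALMP,Franz}, where it is used to prove
concavity of the free energy in the variances, a theorem that
Ref.~\cite{Franz} attributes to Pei.

We use two consequences. The covariance matrix of $\nu$ is at most the
identity~\cite{BL}. Also, $\mathsf W(\nu',\nu)^2\le2\,\mathrm{KL}(\nu'|\nu)$
for every $\nu'$, where $\mathsf W$ is the quadratic Wasserstein distance and
KL is the relative entropy~\cite{T2}.

\begin{lemma}\label{lem:transport}
Suppose that system $1$ is obtained from system $0$ by switching on amplitudes
that were zero, with squares summing to $A$. Then
$\mathsf W(\nu_0,\nu_1)^2\le2A$.
\end{lemma}

\begin{proof}
Let $\Delta U$ and $\Delta X_j$ be the differences between the two systems. By
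Eq.~\eqref{eq:density},
\begin{equation}
\mathrm{KL}(\nu_1|\nu_0)=\E_1\Delta U-p\sum_j\E_1\Delta X_j .
\end{equation}
The Gaussian mean of $X_0$ is convex and even in the new amplitudes, so
$\E_1\Delta X_0\ge0$. The quantity $\zeta_j\E_1(\Delta X_j-\Delta X_{j-1})$ is
the conditional relative entropy of $\eta_j$, so it is nonnegative. Hence
$\E_1\Delta X_j\ge0$ for all $j$. Integration by parts gives
\begin{equation}
\E_1[\omega_is_{(i)}]=\alpha_i\Big(1-p\sum_j\E_1\big[\E_1(s_{(i)}|\cF_j)^2\big]
\Big),
\end{equation}
where the sum runs over the $j$ for which $\omega_i$ is $\cF_j$-measurable.
Thus $\E_1\Delta U\le A$.
\end{proof}

\section{Uniformity of the auxiliary overlap}\label{app:sync}

We prove Lemma~\ref{lem:sync}. The synchronization of overlaps by a cascade
field goes back to Refs.~\cite{PanSync,Mourrat}; see also Ref.~\cite{EK}.
Related quantitative estimates appear in Refs.~\cite{AL,Franz}. We need a
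version for a set of Fourier modes and for random vacancies.

Let $\Pi$ be the orthogonal projection in $\mathbb R^V$ onto the modes $k\ne0$
with $|a(k)|\ge\varepsilon$. Its rank is $\varrho V$, with
$\varrho\le2e^{-\varepsilon^2D/2}$. We must bound $V^{-1}\E|\Pi q|^2$, where
here $q$ denotes the vector $(q_x)$.

\subsection{Fixed vacancies}

Let $M_j$ and $C_j$ be the mean and covariance of the vector $(n_xs_x)$ given
$\cF_j$. Then $M_j$ is the gradient of $X_j$ with respect to fields coupled to
$n_xs_x$. Let $\mathsf H_j$ be the corresponding Hessian. We have
$\mathsf H_N=C_N$ and
\begin{equation}
\mathsf H_{j-1}=\E(\mathsf H_j|\cF_{j-1})+\zeta_j\,\mathrm{Cov}(M_j|\cF_{j-1}).
\end{equation}
By induction and the law of total covariance, $\mathsf H_j\succeq pC_j$.

Define the vectors
\begin{gather}
\widetilde M_{j,x}=s_xM_{j,x},\qquad \overline M_j=\E\widetilde M_j,\qquad
b_j=\Pi(\widetilde M_j-\overline M_j),\nonumber\\
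Y_{j,x}=p^{-2}(\eta_{j+1,x}-\eta_{j,x})s_x\qquad(j<N).
\end{gather}
Integration by parts in Eq.~\eqref{eq:density} gives
\begin{equation}\label{eq:stein}
\E[Y_{j,x}\Psi]=\E[\widetilde M_{j,x}\Psi]
+p^{-2}\E[s_x(\partial_{\eta_{j+1,x}}-\partial_{\eta_{j,x}})\Psi].
\end{equation}
In particular $\E Y_j=\overline M_j$. The covariance of $Y_j$ is at most
$2p^{-4}$ times the identity, and $\E|b_i|^2\le V$. Therefore
\begin{equation}
|\E[Y_j\cdot b_i]|\le V\epsilon_1,\qquad \epsilon_1=\sqrt{2\varrho}/p^2 .
\end{equation}

Take $\Psi=b_{j+1,x}$ in Eq.~\eqref{eq:stein} and sum over $x$. The derivative
term vanishes, because $M_{j+1}$ depends on $\eta_j$ and $\eta_{j+1}$ only
through their sum. Hence $|\E[b_j\cdot b_{j+1}]|\le V\epsilon_1$, and
\begin{align}
\E|b_j|^2&\le\E|b_{j+1}-b_j|^2+2V\epsilon_1\nonumber\\
&\le\E|M_{j+1}-M_j|^2+2V\epsilon_1 .
\end{align}

Next take $\Psi=b_{j,x}$. The derivative term now sums to
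$-p^{-1}\E\sum_{x,y}\Pi_{xy}s_xs_y(\mathsf H_j)_{xy}$. The matrix
$(\Pi_{xy}s_xs_y)$ is positive semidefinite, so
\begin{equation}
\E\sum_{x,y}\Pi_{xy}s_xs_y(C_j)_{xy}\le\E|b_j|^2+V\epsilon_1 .
\end{equation}
For two replicas that separate at level $j$, the left side equals
$\E|\Pi(q-\widetilde M_j)|^2$. Given $\cF_j$ and the first replica, the mean of
$q$ is $\widetilde M_j$. For such a pair we conclude that
\begin{equation}\label{eq:level}
\E|\Pi(q-\overline M_j)|^2\le2\,\E|M_{j+1}-M_j|^2+5V\epsilon_1 .
\end{equation}

\subsection{Average over the vacancies}

It remains to bound $\Pi\overline M_j$, which depends on $\cG$. Occupying one
site adds a variance at most $C$. Suppose that $\cG$ and $\cG'$ differ at $r$
sites, and compare both with $\cG\cap\cG'$. Lemma~\ref{lem:transport} and the
identity $\overline M_j=\E Y_j$ give
\begin{equation}\label{eq:holder}
|\overline M_j(\cG)-\overline M_j(\cG')|^2\le Cp^{-4}r .
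\end{equation}

Let $e$ be a unit vector in the range of $\Pi$. By translation invariance,
$e\cdot\overline M_j$ has mean zero over $\cG$. Under a product measure, the
Hamming distance to a set of probability at least $1/2$ exceeds $r$ with
probability at most $2e^{-r^2/V}$~\cite{Tal95}. Together with
Eq.~\eqref{eq:holder}, this shows that $(e\cdot\overline M_j)^2$ has
sub-Gaussian tails on the scale $Cp^{-4}\sqrt V$. The unit sphere of the range
has a $1/2$-net with at most $5^{\varrho V}$ points. A union bound gives
\begin{equation}\label{eq:vac}
\E_{\cG}|\Pi\overline M_j|^2\le CV\sqrt\varrho/p^4 .
\end{equation}

Now average Eqs.~\eqref{eq:level} and~\eqref{eq:vac} over the levels, each of
which has weight $p$. Since $M_j$ is a martingale,
$\sum_j\E|M_{j+1}-M_j|^2\le V$. The level $j=N$ contributes at most $pV$.
Hence
\begin{equation}
V^{-1}\E|\Pi q|^2\le C\big(p+\sqrt\varrho/p^4\big)\le Cp ,
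\end{equation}
by the choice of $p$. \qed

\section{A pinned chain measures the correlation of its ends}\label{app:chain}

Fix $\cG$ and two distinct occupied sites $x,y$. Let $\Gamma=(x_1,\dots,x_m)$
be a path of vacant sites with $x_1\sim x$, $x_m\sim y$ and
$1\le m\le61\ell$. Assume that only consecutive sites of $\Gamma$ are adjacent.
Let $\Lambda_\Gamma$ consist of the couplings that touch $\Gamma$ and the
fields on $\Gamma$ and on its neighbors. It has at most $5Dm$ elements. We
write $\mathsf W_\Gamma$ for the Wasserstein distance between marginals on
$\Lambda_\Gamma$.

Consider two systems on $\cG\cup\Gamma$. The first is the physical one, with
gauged law $\nu$. The second has the extra field on $\cG$ but not on $\Gamma$,
and has gauged law $\nu'$. Let $G^{\cG}$ and $G_*^{\cG}$ be the averages of
$q_xq_y$ in the physical and auxiliary systems on $\cG$.

\begin{lemma}\label{lem:chain}
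There is a function $\Phi$ of the variables in $\Lambda_\Gamma$ such that
\begin{gather}
|\nu(\Phi)-G^{\cG}|\le e^{-11\ell},\quad
|\nu'(\Phi)-G_*^{\cG}|\le e^{-11\ell},\label{eq:read}\\
|\nu(\Phi)-\nu'(\Phi)|\le e^{o(D)}\,\mathsf W_\Gamma(\nu,\nu').\label{eq:cont}
\end{gather}
The bounds are uniform in $\cG$ and $\Gamma$.
\end{lemma}

Reference~\cite{ALMP} uses a strong field at a single site, with a compensating
shift of nearby disorder, to isolate the contribution of one replica. The
construction below extends that device along a path. We treat both systems at
once, using the cascade description for the second.

\subsection{Change of variables}

We absorb $\beta$ in the couplings and fields, and call the fields $H$. Let
$K_i$ couple $x_i$ to $x_{i+1}$, with $K_0=K_m=0$. Let $\xi_{iw}$ couple $x_i$
to its neighbor $w\in\cG$. Introduce
\begin{equation}\label{eq:newvar}
u_w=H_w+\sum_i\xi_{iw},\qquad b_i=H_{x_i}+K_{i-1}+K_i .
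\end{equation}
When all spins of $\Gamma$ are up, the remaining spins form the system on $\cG$
with fields $u$. Reversing a set $S\subset\{1,\dots,m\}$ of chain spins
multiplies the weight by
\begin{equation}
P_S(s)=\prod_{i\in S}e^{-2b_i-2\sum_w\xi_{iw}s_w}\prod_{i,i+1\in S}e^{4K_i}.
\end{equation}
Put $P=\sum_SP_S\ge1$. The Gibbs probabilities of $s\equiv+1$ satisfy
\begin{equation}\label{eq:prob}
\Pr\nolimits_{\cG\cup\Gamma}(+)=2^m\Pr\nolimits_{\cG}(+)/\langle P\rangle ,
\end{equation}
where the right side refers to $\cG$ with fields $u$.

Set $B=C_1\ell\log D$ and $z=e^{-2B}$, with $C_1$ a large constant. For
$\phi\in[0,z]^{m+1}$, let $\pi_\phi$ be the law under which $u,b,K,\xi$ are
independent Gaussians. The variances are $\gamma$ for $u$ and $b$, and $v$ for
$K$ and $\xi$. The means of $b_i$, $K_i$, $\xi_{1x}$ and $\xi_{my}$ are $B$,
$\phi_i$, $\phi_0$ and $\phi_m$. All other means vanish.

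Let $\Phi_\phi$ be the density of $\pi_\phi$ relative to the original Gaussian
law. The gauged law has density $2^V\Pr(+)$. By Eq.~\eqref{eq:prob}, the mean
of $\Phi_\phi$ under it is $2^m\mathcal A(\phi)$, where
\begin{equation}
\mathcal A(\phi)=\widetilde\E\,\langle P\rangle^{-1}.
\end{equation}
Under $\widetilde\E$, the disorder of $\cG$ is reweighted by
$2^V\Pr_{\cG}(+)$, and $(b,K,\xi)$ are independent of it. By gauge invariance,
$\widetilde\E\langle s_xs_y\rangle$ equals $G^{\cG}$ in the first system and
$G_*^{\cG}$ in the second.

\subsection{Isolating the reversal of the whole chain}

Let $\partial_i=\partial/\partial\phi_i$. For $0<i<m$, this derivative
multiplies $P_S$ by $4\cdot\mathbf 1\{i,i+1\in S\}$. The derivatives
$\partial_0$ and $\partial_m$ multiply it by $-2s_x\mathbf 1\{1\in S\}$ and
$-2s_y\mathbf 1\{m\in S\}$. We have
\begin{equation}\label{eq:faa}
\partial_0\cdots\partial_m\frac1{\langle P\rangle}
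=\sum_{(I_1,\dots,I_k)}\frac{(-1)^k}{\langle P\rangle^{k+1}}
\prod_{a=1}^k\langle\partial_{I_a}P\rangle ,
\end{equation}
where the sum runs over ordered partitions of $\{0,\dots,m\}$.

The term $k=1$ is $-4^m\langle s_xs_yP_{\rm all}\rangle/\langle P\rangle^2$,
where ``all'' means $S=\{1,\dots,m\}$. For fixed $s$, the Gaussian average of
$P_{\rm all}(s)$ is $c\,z^m[1+O(mz)]$. The constant $c\ge1$ depends neither on
$s$ nor on $\phi$, and is the same in both systems. Replacing the denominator
by one therefore gives $-4^mc\,z^m[\widetilde\E\langle s_xs_y\rangle+O(mz)]$.

We now bound everything else. The replacement costs at most
$2\cdot4^m\langle P_{\rm all}\rangle\langle P-1\rangle$. In a term with
$k\ge2$, some consecutive indices $i-1$ and $i$ lie in different blocks, and
both derivatives force $i\in S$. So all error terms are controlled by products
$\prod_{a\le k}\langle P_{S_a}\rangle$ with $k\le m+1$, in which every chain
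site occurs and at least one occurs twice.

Let $k_i\in[1,m+1]$ be the number of occurrences of site $i$, and put
$r=\sum_i(k_i-1)\ge1$. Fix the $k$ replicas and average over $(b,K,\xi)$. Since
$2Dv\le2\beta^2$, the result is at most
\begin{equation}
\prod_{i=1}^mz^{k_i}e^{Ck_i^2}\le z^me^{Cm}\big(ze^{C(m+2)}\big)^r .
\end{equation}
Here we used $k_i^2\le1+(k_i-1)(m+2)$.

There are at most $(m+1)^{m+1}$ ordered partitions. For each of them, at most
$[m(m+1)]^{m+r}$ choices of the sets $S_a$ have a given $r$. For $C_1$ large,
the sum over $r$ is geometric, and the total error is at most
$z^{m+1}D^{Cm}$. Hence, uniformly in $\phi$,
\begin{equation}
\partial_0\cdots\partial_m\mathcal A=-4^mc\,z^m
\big[\widetilde\E\langle s_xs_y\rangle+O(zD^{Cm})\big].
\end{equation}
We choose $C_1$ so that the last error is below $e^{-11\ell}$. Integrating over
$[0,z]^{m+1}$ proves Eq.~\eqref{eq:read} with
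\begin{equation}\label{eq:Phi}
\Phi=-\frac1{8^mc\,z^{2m+1}}\sum_{\phi\in\{0,z\}^{m+1}}
(-1)^{\#\{i:\,\phi_i=0\}}\,\Phi_\phi .
\end{equation}

\subsection{Continuity}

Let $\omega$ now denote the standardized variables in $\Lambda_\Gamma$. The
change of variables~\eqref{eq:newvar} is $\omega\mapsto(1+\mathsf T)\omega$,
and it has determinant one. The matrix $\mathsf T$ has entries $\sqrt{v/\gamma}$,
at most $m+2$ per row and two per column. Thus $\|\mathsf T\|\le C\sqrt{m/D}$.
If $\mathsf m$ is the vector of standardized means, then
\begin{align}
\log\Phi_\phi&=\tfrac12|\omega|^2-\tfrac12|(1+\mathsf T)\omega-\mathsf m|^2
\nonumber\\
&\le C\sqrt{m/D}\,|\omega|^2+CB{\sum_i}'|\omega_i| .\label{eq:major}
\end{align}
The primed sum runs over the $2m+1$ fields and couplings along the chain.

The bound~\eqref{eq:major} is gauge invariant. Its law under $\nu$ and under
$\nu'$ is therefore its law under the standard Gaussian measure. Since
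$|\Lambda_\Gamma|\le5Dm$, the fourth moment of $\Phi_\phi$ is at most
\begin{equation}
\exp\big[C(m^{3/2}D^{1/2}+mB^2)\big]=e^{o(D)} .
\end{equation}
This is the step that requires $\vartheta<1/3$.

Finally, $|\nabla\log\Phi_\phi|\le C(|\omega|+B\sqrt m)$. Apply the inequality
$|e^t-e^{t'}|\le(e^t+e^{t'})|t-t'|$ and H\"older's inequality to an optimal
coupling of the two marginals. This proves Eq.~\eqref{eq:cont} for each
$\Phi_\phi$. The absolute values of the coefficients in Eq.~\eqref{eq:Phi} sum
to at most $e^{CmB}=e^{o(D)}$, which completes the proof. \qed

\section{Comparison of the two systems}\label{app:transfer}

We prove Lemma~\ref{lem:transfer}. Let $y-x$ have $r\le20\ell$ nonzero
coordinates, each equal to $\pm1$. The case $r=0$ is trivial. Otherwise fix a
shortest path $x=y_0,\dots,y_r=y$. At least $D/2$ coordinate directions are
unused by it. We call them spare, and denote their unit vectors by $e_i$.

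\subsection{Existence of a vacant path}

Fix $k<r$ and a spare direction $i$. For each spare $j\ne i$, consider the
three sites
\begin{equation}
y_k+e_i+e_j,\qquad y_k+e_j,\qquad y_{k+1}+e_j .
\end{equation}
These triples are disjoint for different $j$. The probability that none of them
is entirely vacant is at most $(1-\delta^3)^{D/2-1}$.

Since $\delta^3D\ge D^{2/5}$, a union bound shows that the following holds with
probability at least $1-e^{-D^{2/5}/3}$. Every pair $(k,i)$ has a vacant
triple, and some site $x+e_i$ with $i$ spare is vacant.

Concatenating the triples then joins $x$ to $y$ through $3r+1$ vacant sites. A
shortest such path satisfies the assumptions of Appendix~\ref{app:chain}. The
number of possible paths is at most $(2D)^{61\ell+1}=e^{o(D)}$.

\subsection{Averaging the transport distance}

Let $d_\Gamma(\cG)$ be the distance $\mathsf W_\Gamma$ between the gauged laws
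of the physical and auxiliary systems on $\cG$. By Lemma~\ref{lem:transport},
the full squared distance between these laws is at most $2pV$. Each variable
belongs to at most $|\Lambda_\Gamma|$ translates of $\Lambda_\Gamma$. Summing
over translates and using translation invariance, we get
\begin{equation}\label{eq:dG}
\E_{\cG}\,d_\Gamma(\cG)^2\le2p\,|\Lambda_\Gamma| .
\end{equation}

Suppose that $x$ and $y$ are occupied and that $\Gamma$ is vacant. Switching on
the extra field along $\Gamma$ adds a variance $mp$. Lemmas~\ref{lem:transport}
and~\ref{lem:chain} then give
\begin{equation}
|G^{\cG}-G_*^{\cG}|\le2e^{-11\ell}
+e^{o(D)}\big[d_\Gamma(\cG\cup\Gamma)+\sqrt{2mp}\,\big].
\end{equation}

Because $\delta\le1/2$, occupying $\Gamma$ does not decrease the probability of
a configuration. Hence
\begin{equation}
\E_{\cG}\big[\mathbf 1\{\Gamma\text{ vacant}\}\,d_\Gamma(\cG\cup\Gamma)\big]
\le\E_{\cG}\,d_\Gamma(\cG).
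\end{equation}
We sum this bound over the possible paths and use Eq.~\eqref{eq:dG}. The result
is
\begin{equation}
|G(x-y)-G_*(x-y)|\le2e^{-11\ell}+e^{-D^{2/5}/3}+e^{o(D)}\sqrt p .
\end{equation}
Since $\ell<D^{1/3}$ and $p\le e^{-\varepsilon^2D/20}$, the right side is at
most $e^{-10\ell}$ for large $D$. \qed

\begin{thebibliography}{99}
\bibitem{dAT} J.~R.~L. de Almeida and D.~J. Thouless, J. Phys. A \textbf{11},
983 (1978).
\bibitem{source} M. Aguilar-Janita, V. Martin-Mayor, J. Moreno-Gordo, and J.~J.
Ruiz-Lorenzo, arXiv:2306.00569.
\bibitem{FH} D.~S. Fisher and D.~A. Huse, Phys. Rev. Lett. \textbf{56}, 1601
(1986).
\bibitem{MB} M.~A. Moore and A.~J. Bray, arXiv:1102.1675.
\bibitem{BR} A.~J. Bray and S.~A. Roberts, J. Phys. C \textbf{13}, 5405 (1980).
\bibitem{CY} P. Charbonneau and S. Yaida, Phys. Rev. Lett. \textbf{118}, 215701
(2017).
\bibitem{HR} J. H\"oller and N. Read, Phys. Rev. E \textbf{101}, 042114 (2020).
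\bibitem{Angelini} M.~C. Angelini \emph{et al.}, Phys. Rev. Lett. \textbf{128},
075702 (2022).
\bibitem{SY} R.~R.~P. Singh and A.~P. Young, arXiv:1705.01164.
\bibitem{VMS} B. Vedula, M.~A. Moore, and A. Sharma, arXiv:2402.03711.
\bibitem{Franz} S. Franz, arXiv:2612.43423.
\bibitem{FPR} S. Franz, G. Parisi, and F. Ricci-Tersenghi, arXiv:2612.47081.
\bibitem{FT} S. Franz and F.~L. Toninelli, arXiv:cond-mat/0404132.
\bibitem{ALMP} P.~M. Aronow, P. Lopatto, E. Marinari, and G. Parisi, \emph{The
local overlap law for the Edwards--Anderson model in high dimension},
arXiv:2612.47098.
\bibitem{Panchenko} D. Panchenko, \emph{The Sherrington--Kirkpatrick Model}
(Springer, New York, 2013).
\bibitem{Chen} W.-K. Chen, arXiv:2103.04802, Theorem 1.
\bibitem{PR} G. Parisi and T. Rizzo, Phys. Rev. E \textbf{87}, 012101 (2013).
\bibitem{PT} D. Panchenko and M. Talagrand, arXiv:0708.3641.
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, J. Funct. Anal. \textbf{22}, 366
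(1976).
\bibitem{T2} M. Talagrand, Geom. Funct. Anal. \textbf{6}, 587 (1996); F. Otto
and C. Villani, J. Funct. Anal. \textbf{173}, 361 (2000).
\bibitem{PanSync} D. Panchenko, Ann. Probab. \textbf{43}, 3494 (2015).
\bibitem{Mourrat} J.-C. Mourrat, Probab. Math. Phys. \textbf{2}, 281 (2021).
\bibitem{EK} F. Engler and J. Ko, arXiv:2611.03587.
\bibitem{AL} P.~M. Aronow and P. Lopatto, arXiv:2609.09103.
\bibitem{Tal95} M. Talagrand, Publ. Math. IH\'ES \textbf{81}, 73 (1995).
\end{thebibliography}

\end{document}
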